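\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xr}{x_{\rm r}}
\newcommand{\zr}{z_{\rm r}}
\newcommand{\gr}{g_{\rm r}}
\newcommand{\gs}{g_{\rm s}}
\newcommand{\sr}{\sigma_{\rm r}}
\newcommand{\xS}{x^{\rm S}}
\newcommand{\zS}{z^{\rm S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gin}{G_{\rm in}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IM}{\mathcal{I}_{\rm M}}
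\newcommand{\ID}{\mathcal{I}_{\rm D}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\err}{\mathrm{err}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Correlation-Based Imaging in a Random Waveguide\\ with One Receiver and Beyond the Equipartition Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point reflector in a weakly random waveguide is illuminated by a remote source and is to be located from correlations of passive recordings. Ammari, Garnier and Jing obtained wavelength resolution with an array that is many wavelengths wide and much closer to the reflector than the equipartition distance. We prove, in the same coupled mode model, that a broadband pulse removes both restrictions. At short range, the autocorrelation at one receiver gives the full aperture image in a single realization of the medium. At long range, it determines the range of the reflector to within a vanishing fraction of a wavelength, up to $\eps^{-\kappa}$ equipartition distances, where $\eps$ is the size of the fluctuations and $\kappa>0$ depends only on the number of modes. It also determines the cross range up to reflection in the axis. The long range results exclude finitely many cross ranges. They rest on a multi-frequency correlation that carries the phase of the determinant of the propagator and decays only polynomially with distance.
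\end{abstract}

\section{Introduction}

Mode coupling is the main obstacle to long range imaging in a random waveguide. If the fluctuations of the medium have size $\eps$, then over distances of order $\eps^{-2}$ wavelengths the mean field decays exponentially and the power spreads evenly over the $N$ propagating modes \cite{KP,GP07,FGPS}. The length needed for this spreading is the equipartition distance.

One remedy is to place passive receivers near the target and to migrate the correlations of their recordings \cite{BC,GP12}. Ammari, Garnier and Jing \cite{AGJ} analyzed this method in a waveguide, with a source beyond the equipartition distance. They showed that the mean image has a peak of width comparable to the wavelength $\lambda$ under two conditions: the aperture is much larger than $\lambda$, and the distance $\zr$ from the array to the reflector is large but much smaller than $\eps^{-2}$. The second condition means that the medium between them has no effect. They also estimated the variance of the image at full aperture.

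Later work has dealt with targets at distances of order $\eps^{-2}$. Transport equations for the mode powers are inverted in \cite{BIT,AAB}, which gives the range of a source on the scale $\eps^{-2}$. Coherent imaging with mode filtering is studied in \cite{BGT}, where the equipartition distance is identified as the limit of both the coherent and the transport methods. In \cite{BG} the transverse profile of a target is imaged with a detector beyond that distance, but the method uses a reference field and the target is comparatively close to the source. In deterministic waveguides it is well known that bandwidth can replace aperture; see, for instance, \cite{Jesus}.

We work in the model of \cite{AGJ} and remove both of its conditions. The only datum is the autocorrelation at one receiver. If the bandwidth is $B=\eps^\alpha$ with $0\le\alpha<2$, and $1/B\ll\zr\ll\eps^{-2}$, a migration of this autocorrelation converges in probability to the mean full aperture image of \cite{AGJ} (Theorem~\ref{thm:near}). Our main result, Theorem~\ref{thm:range}, concerns a band of any fixed width. It gives an estimator $\hat z$ such that, with high probability,
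\[
|\hat z-\zr|\le C\big(\eps^{1/(25N)}+e^{-cL}\big)
\qquad\text{for}\quad \eps^{-1}\le\zr\le\eps^{-2-\kappa},
\]
where $L/\eps^2$ is the distance to the source and $\kappa=\kappa(N)>0$. At the far end of this interval the coherent echo is smaller than every power of $\eps$. The estimator uses neither the statistics of the medium, nor the position and spectrum of the source, nor the reflectivity. Theorem~\ref{thm:cross} recovers the cross range up to reflection. These two theorems require that the reflector not lie on a node of a propagating mode. We do not determine the best $\kappa$.

The reason for the main result is that mode coupling randomizes the propagator in the group $SU(N)$, while its determinant remains an explicit function of the range and of $N$ random constants. One receiver and a point reflector do not give access to this determinant. We show, however, that the phase of its square appears in the product of the power spectrum at $N$ nearby frequencies, with an amplitude that is only polynomially small.

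Section~\ref{sec:model} sets out the model. Section~\ref{sec:func} gives an expansion of products of the power spectrum and defines the imaging functionals. Section~\ref{sec:resol} contains the three theorems and derives them from the expansion. The remainder in the expansion is estimated in Section~\ref{sec:stab}. Section~\ref{sec:concl} discusses what is left open.

\section{Mathematical Formulation}
\label{sec:model}

\subsection{The random waveguide}

The waveguide is $(0,a)\times\R$, with coordinates $(x,z)$, Dirichlet walls, and inverse squared speed $1+\eps\nu(x,z)$. We fix $N\ge2$ and a compact band $\Omega=[\omega_-,\omega_+]\subset(\pi N/a,\pi(N+1)/a)$. The unit of length is chosen so that $\omega_+<1$. For $1\le j,l\le N$ let
\begin{gather*}
\phi_j(x)=\sqrt{2/a}\,\sin(\pi jx/a),\qquad \beta_j(\omega)=\sqrt{\omega^2-(\pi j/a)^2},\\
C_{jl}(z)=\int_0^a\nu(x,z)\phi_j(x)\phi_l(x)\,dx,\qquad
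H_{jl}(z)=\frac{\omega^2C_{jl}(z)}{2\sqrt{\beta_j\beta_l}} .
\end{gather*}
We put $\beta=(\beta_j)_j$, $K=\mathrm{diag}(\beta)$ and $g(x)=(\phi_j(x)/\sqrt{\beta_j})_j$, and write $\beta'$, $K'$ for derivatives in $\omega$. As in \cite{AGJ}, evanescent modes and backscattering by the medium are neglected. The propagator is then the unitary matrix defined by
\begin{equation}
\partial_zP(\omega;z,z')=i\big(K+\eps H(z)\big)P(\omega;z,z'),\qquad P(\omega;z',z')=\mathrm{Id}.
\label{eq:P}
\end{equation}
The Green's function is $(2i)^{-1}g(x)^TP(\omega;z,z')g(x')$ for $z>z'$, and is extended by reciprocity. All our results concern this model.

For $j\ne l$ define the real numbers $\Gamma_{jl}$ and $\Gamma^s_{jl}$ by
\[
\Gamma_{jl}+i\Gamma^s_{jl}=2\int_0^\infty\E[H_{jl}(0)H_{jl}(s)]\,e^{i(\beta_l-\beta_j)s}\,ds,
\]
and set $\Gamma_{jj}=\Gamma^s_{jj}=0$. Then $\Gamma_{jl}=\Gamma_{lj}\ge0$ and $\Gamma^s_{jl}=-\Gamma^s_{lj}$. We assume the following.

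\begin{itemize}
\item[(A1)] The process $\nu$ is bounded, centered and stationary in $z$. If $\mathcal F_z$ is generated by the medium up to range $z$, and $X$ depends only on the medium beyond $z+s$, then $|\E[X|\mathcal F_z]-\E X|\le C(1+s)^{-3}\|X\|_\infty$.
\item[(A2)] For each $\omega\in\Omega$, the graph on $\{1,\dots,N\}$ with edges $\{\Gamma_{jl}>0\}$ is connected.
\item[(A3)] For $\mu\in\Z^N$ with $0<\sum|\mu_j|\le4$, the functions $\mu\cdot\beta$ and $\mu\cdot\beta'$ have no zero in $\Omega$. Neither has the Wronskian of the derivatives of the $2N$ functions $\beta_j$, $\omega^2/\beta_j$.
\end{itemize}

Assumption (A2) is the usual condition for equipartition. Assumption (A3) can always be met by discarding part of the band. Indeed, the functions $1$, $\beta_j$, $\omega^2/\beta_j$ are linearly independent, as their singularities at the points $\pi j/a$ show. Hence the finitely many analytic functions in (A3) are not identically zero. We denote by $\cV$ the real span of the functions $\beta_j$, $\omega^2/\beta_j$, and by $\|\Delta\|$ the Euclidean norm of the coefficients of $\Delta\in\cV$.

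\subsection{The point reflector and the data}

The receiver is at $(x_0,0)$, where $\phi_j(x_0)\ne0$ for all $j\le N$; any $x_0<a/N$ will do. The source is at $(x_{\rm s},-L/\eps^2)$ and emits a pulse with Fourier transform $\hat f$. The reflector is at $(\xr,\zr)$, with $\zr=Z/\eps^2>0$, and has reflectivity $\sr>0$. We write $g_0,\gs,\gr$ for the values of $g$ at $x_0,x_{\rm s},\xr$.

The datum is the autocorrelation of the recorded signal or, equivalently, its power spectrum $I$. In the Born approximation for the reflector,
\begin{equation}
I(\omega)=S\,\big|g_0^Tb+i\tau\,(\gr^TPg_0)(\gr^TPb)\big|^2,
\qquad S=\frac{|\hat f|^2}{4},\quad \tau=\frac{\omega^2\sr}{2},
\label{eq:I}
\end{equation}
where $b=P(\omega;0,-L/\eps^2)\gs$ and $P=P(\omega;\zr,0)$. The two terms inside the modulus are the primary and secondary fields of \cite{AGJ}. There $P$ is replaced by $e^{iK\zr}$; we do not make this replacement.

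The distances $L\ge1$ and $\zr$ may depend on $\eps$. The other data are fixed, and $S$ is positive and $C^1$ near $\Omega$, except in Theorem~\ref{thm:near}. Positive constants $c,C,\gamma$ depend only on the fixed data. ``With high probability'' means with probability $1-O(\eps^p)$ for every $p$, uniformly in the admissible $L$ and $\zr$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\section{Correlation-Based Imaging Functionals for One Receiver}
\label{sec:func}

\subsection{Products of the power spectrum}

We shall use the products
\[
J_h(\omega)=\prod_{k=1}^mI(\omega+\eps^23^{-k}h),\qquad |h|\le1 .
\]
They involve tensor products of propagators, for which we need some notation.

Consider $(\C^N)^{\otimes q}$, with a sign and a real offset $\eta_k$ attached to the $k$th factor. Let $\bP$ be the tensor product of the matrices $P(\omega+\eps^2\eta_kh)$, conjugated on the factors with sign $-$. For an $N\times N$ matrix $M$, let $\Lambda_k(M)$ act on the $k$th factor by $M$ if its sign is $+$ and by $-M^T$ otherwise. Put $\Lambda=\sum_k\Lambda_k$. This map preserves commutators and adjoints.

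The \emph{weight} of a basis tensor $e_{j_1}\otimes\dots\otimes e_{j_q}$ is $\mu=\sum_k\pm e_{j_k}\in\Z^N$, with the signs of the factors. Let $\Pi_\mu$ be the projection on the tensors of weight $\mu$. For $\theta\in\R^N$ we abbreviate $\Lambda(\mathrm{diag}\,\theta)$ to $\Lambda(\theta)$; it equals $\sum_\mu(\mu\cdot\theta)\Pi_\mu$. For the matrix units $E_{jl}$, the operator $\Lambda(E_{jl})$ adds $e_j-e_l$ to the weight. Define
\begin{equation}
A=-\frac12\sum_{j\ne l}\Gamma_{jl}\Lambda(E_{jl})\Lambda(E_{lj}),\qquad
V=\sum_k\eta_k\Lambda_k(K'),\qquad G(h)=A+ihV .
\label{eq:G}
\end{equation}
The matrices $A$ and $V$ are real symmetric, $C^1$ in $\omega$, and preserve weights. Since $-y^*Ay=\frac12\sum\Gamma_{jl}|\Lambda(E_{lj})y|^2$, the matrix $e^{ZG(h)}$ is a contraction for real $h$.

By (A2), the $E_{jl}$ with $\Gamma_{jl}>0$ generate the Lie algebra $\mathfrak{sl}_N$ of traceless matrices. Hence $\ker A$ is the space of $SU(N)$-invariant tensors. Their weights are multiples of $\one=(1,\dots,1)$. On the orthogonal complement of $\ker A$ we have $A\le-\gamma$, uniformly in $\Omega$.

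The \emph{incident space} has $m$ pairs of factors, the $k$th pair having signs $(+,-)$ and common offset $3^{-k}$. We denote its matrices by $\bP_{\rm in}$ and $\Gin(h)$. It contains the tensor $e_*=(\sum_je_j\otimes e_j)^{\otimes m}$, which satisfies $Ae_*=Ve_*=0$. The next lemma expresses the decorrelation of the illumination at distinct frequencies.

\begin{lemma}
\label{lem:gap}
For $|h|\le1$, $\omega\in\Omega$ and $y\perp e_*$, we have $|e^{L\Gin(h)}y|\le Ce^{-ch^2L}|y|$.
\end{lemma}

\begin{proof}
Suppose first that $Ay=AVy=0$. Let $\Lambda^{(k)}$ be the part of $\Lambda$ that acts on the $k$th pair, and let $X_n(M)=\sum_k3^{-kn}\Lambda^{(k)}(M)$. Both $y$ and $Vy$ are annihilated by $X_0(\mathfrak{sl}_N)$. So $y$ is annihilated by $[X_0(E_{jl}),V]=(\beta_l'-\beta_j')X_1(E_{jl})$ for $j\ne l$. We have $[X_n(M),X_{n'}(M')]=X_{n+n'}([M,M'])$, so $y$ is annihilated by $X_n(\mathfrak{sl}_N)$ for every $n\ge0$. Inverting a Vandermonde matrix gives $\Lambda^{(k)}(\mathfrak{sl}_N)y=0$ for each $k$. By Schur's lemma, $y\in\C e_*$.

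The rest is a standard hypocoercivity argument. Put $A_0=(-A)^{1/2}$. On the invariant subspace $e_*^\perp$ we now have $|A_0y|+|A_0Vy|\ge c|y|$. It follows that
\[
\int_0^1|A_0e^{ishV}y|^2ds\ge ch^2|y|^2,
\]
by Taylor expansion for small $h$ and by compactness for the other $h$. Let $y(s)=e^{s\Gin(h)}y$ and $D=\int_0^1|A_0y(s)|^2ds=\frac12(|y|^2-|y(1)|^2)$. Duhamel's formula gives $|y(s)-e^{ishV}y|\le C\sqrt D$ for $s\le1$. Hence $D\ge ch^2|y|^2$, and iteration proves the lemma.
\end{proof}

Now expand the square in \eqref{eq:I} in each factor of $J_h$, and evaluate $S,\tau,g$ at $\omega$. Up to $O(\eps^2)$, the product $J_h$ is a sum of $4^m$ terms of the form
\begin{equation}
(\gr^{\otimes q})^T\,\bP(\zr,0)\,\cT\,\bP_{\rm in}(0,-L/\eps^2)\,\gs^{\otimes2m}.
\label{eq:term}
\end{equation}
Here $\cT(\omega)$ is a deterministic $C^1$ linear map. The $k$th factor of $J_h$ contributes to $\bP$ either nothing or a pair of factors with offset $3^{-k}$. Summing over the same $4^m$ terms, we define
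\begin{equation}
c_{\mu\mu'}(\omega,h)=\sum(\gr^{\otimes q})^T\,\Pi_\mu e^{ZG(h)}\,\cT\,\Pi_{\mu'}e^{\bar L\Gin(h)}\gs^{\otimes2m},
\qquad \bar L=\min(L,\eps^{-3\delta}),
\label{eq:c}
\end{equation}
where $\delta\in(0,1/10)$ is a parameter. Only weights with $\one\cdot\mu'=0$, $|\mu_j'|\le m$, and $\one\cdot\mu$ even and at most $2m$, occur. The properties of $G$ and Duhamel's formula give
\begin{equation}
\begin{gathered}
|c_{\mu\mu'}|\le C,\qquad |\partial_\omega c_{\mu\mu'}|+|\partial_hc_{\mu\mu'}|\le C(1+Z+\bar L),\\
|c_{\mu\mu'}|\le Ce^{-\gamma\bar L}\ \text{ if }\mu'\ne0,\qquad
|c_{\mu\mu'}|\le Ce^{-\gamma Z}\ \text{ if }\mu\notin\Z\one .
\end{gathered}
\label{eq:cbounds}
\end{equation}
The phases accumulated between the receiver and the reflector are
\begin{equation}
\theta_j=\beta_j\zr+\frac{\omega^2}{2\beta_j}W_j+d_jZ,\qquad
W_j=\eps\int_0^{\zr}C_{jj}(z)\,dz,\qquad d_j=-\frac12\sum_l\Gamma^s_{jl}.
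\label{eq:theta}
\end{equation}
We define $\tilde\theta$ and $\tilde W$ in the same way for the section $[-\bar L/\eps^2,0]$.

\begin{proposition}
\label{prop:exp}
Let $Z\le\eps^{-\delta}$, and let $h=0$ or $\eps^\delta\le|h|\le1$. Then
\begin{equation}
J_h=\sum_{\mu,\mu'}c_{\mu\mu'}\,e^{i\mu\cdot\theta+i\mu'\cdot\tilde\theta}+X_h,
\label{eq:exp}
\end{equation}
where $|X_h|\le C$ and, for every $p\ge2$ and every deterministic $\psi$,
\[
\Big\|\int_\Omega\psi X_h\,d\omega\Big\|_p\le C_p\,\eps^{1-8\delta}\|\psi\|_{L^2(\Omega)} .
\]
Moreover $|W|+|\tilde W|\le\eps^{-1/4}$ with high probability.
\end{proposition}

The proof is in Section~\ref{sec:stab}. We shall use the following consequence. Given polynomially many (in $1/\eps$) deterministic pairs $(h,\psi)$, with high probability all of them satisfy
\begin{equation}
\sup_{\Delta\in\cV,\ \|\Delta\|\le\eps^{-4}}\Big|\int_\Omega\psi e^{-i\Delta}X_h\,d\omega\Big|\le\eps^{1-9\delta}\|\psi\|_{L^2(\Omega)} .
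\label{eq:unif}
\end{equation}
To see this, apply Markov's inequality with large $p$ on an $\eps$-net of phases $\Delta$, and use $|X_h|\le C$ between the points of the net.

\subsection{The imaging functionals}

\noindent{\bfseries Migration.} For a search point $(\xS,\zS)$ let
\begin{equation}
\IM(\xS,\zS)=\frac{2}{N^2}\Im\sum_{j\le l}\frac{\phi_j(\xS)\phi_l(\xS)}{\phi_j(x_0)\phi_l(x_0)}
\int_\Omega\beta_j\beta_l\,I(\omega)\,e^{-i(\beta_j+\beta_l)\zS}d\omega .
\label{eq:IM}
\end{equation}

\medskip
\noindent{\bfseries Range from the determinant.} When $Z$ is large, only the weights $\mu\in\Z\one$ survive in \eqref{eq:exp}. We use $m=N$ and $\mu=2\one$. Since $\Gamma^s$ is antisymmetric, $\sum_jd_j=0$, and therefore
\[
2\one\cdot\theta=\Phi(\omega;\zr,W),\qquad
\Phi(\omega;z,w):=\sum_j\Big(2\beta_jz+\frac{\omega^2}{\beta_j}w_j\Big).
\]
By \eqref{eq:P}, this is exactly the phase of $(\det P)^2$. We search for $\zr$ and $W$ together. Divide $\Omega$ into $M_\eps=\lceil\eps^{-1/(4N)}\rceil$ equal intervals $\Omega_n$, and set
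\begin{equation}
\ID(z,w,h)=\frac12\sum_n\big|\hat J_{h,n}+\overline{\hat J_{-h,n}}\big|,\qquad
\hat J_{h,n}=i^{-N}\int_{\Omega_n}J_h(\omega)\,e^{-i\Phi(\omega;z,w)}d\omega .
\label{eq:ID}
\end{equation}
The search domain is
\[
0\le z\le\eps^{-3},\qquad |w|\le\eps^{-1/4},\qquad h\in\eps\Z\cap[\eps^\delta,1],\qquad\text{with }\delta=\frac1{200N^2}.
\]
Let $z_1$ be the largest $z$ such that $\max_{w,h}\ID(z,w,h)\ge\eps^{1/(6N)}$. Let $(\hat z,\hat w,\hat h)$ maximize $\ID$ subject to $0.8z_1\le z\le z_1$. The first step serves to discard spurious peaks at shorter ranges. Here and below, an estimator takes an arbitrary value when its definition does not apply.

\medskip
\noindent{\bfseries Cross range.} When $L\to\infty$, choose $Z_*\to\infty$ with $Z_*=o(\min(L,\log\eps^{-1}))$; a lower bound on $L$ suffices for this. Fix $\omega_1,\dots,\omega_N$ in the interior of $\Omega$ so that the matrix $(1/\beta_j(\omega_k))$ is invertible. Let $\Av_k$ be the average over $[\omega_k,\omega_k+\sqrt\eps]$. If $\eps^2\hat z\le Z_*$, put
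\begin{equation}
\cA_{jl}=\frac{\big|\Av_1[\beta_j\beta_l\,I\,e^{-i(\beta_j+\beta_l)\hat z}]\big|}{(2-\delta_{jl})|\phi_j(x_0)\phi_l(x_0)|},\qquad
r_j=\cA_{jj}\prod_{l\ne j}\frac{\sqrt{\cA_{jj}\cA_{ll}}}{\cA_{jl}} .
\label{eq:r1}
\end{equation}
If $\eps^2\hat z>Z_*$, define $r_1,\dots,r_N$ by the linear system
\begin{equation}
\sum_j\frac{r_j}{\beta_j(\omega_k)}=\frac{2\sqrt{Ny_k}}{\omega_k^2},\qquad
y_k=\Xi^{-1}\Big(\frac{\Av_k[I^2]}{\Av_k[I]^2}\Big),
\label{eq:r2}
\end{equation}
where
\[
\Xi(y)=\frac{2N}{N+1}\Big(1+\frac{4y+(N-1)y^2}{(N+1)(1+y)^2}\Big),\qquad 0\le y\le1 .
\]
The function $\Xi$ is invertible, because $\Xi'$ has the sign of $4+(2N-6)y>0$. In both cases set $\hat x=\frac a\pi\arccos\big(\frac12\sqrt{r_2/r_1}\big)$.

\section{Resolution Analysis}
\label{sec:resol}

Dispersion separates the terms of \eqref{eq:exp}. We use it in the following form.

\begin{lemma}
For $\Delta\in\cV\setminus\{0\}$, any interval $\Omega'\subset\Omega$, $u\in C^1(\Omega)$ and $\zeta,\eta\in(0,1)$,
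\begin{gather}
\Big|\int_{\Omega'}ue^{i\Delta}d\omega\Big|\le C\|\Delta\|^{-1/(2N)}\|u\|_{C^1},
\label{eq:vdc}\\
\big|\{\omega\in\Omega:|\sin\Delta|\le\eta\}\big|\le C\zeta^{1/(2N)}+\frac{C\eta}{\zeta\min(1,\|\Delta\|)} .
\label{eq:sub}
\end{gather}
\end{lemma}

\begin{proof}
We recall two classical estimates \cite{CCW,Stein}. If $|F^{(k)}|\ge R$ on an interval, then the set $\{|F|\le\zeta R\}$ has measure at most $C_k\zeta^{1/k}$, and for $k\ge2$ we have $|\int e^{iF}|\le C_kR^{-1/k}$.

By (A3), $\Omega$ splits into boundedly many intervals on each of which $|\Delta^{(k)}|\ge c\|\Delta\|$ for some $1\le k\le2N$. The second estimate and an integration by parts give \eqref{eq:vdc}. For $k=1$ one integrates by parts directly, using $|\Delta''|\le C\|\Delta\|$.

For \eqref{eq:sub} we may assume that $\zeta$ is small. The set $\{|\Delta'|\le\zeta\|\Delta\|\}$ has measure at most $C\zeta^{1/(2N)}$. By Rolle's theorem its complement consists of boundedly many intervals. On each of them $\Delta$ is monotone, and $\{|\sin\Delta|\le\eta\}$ has at most $C(1+\|\Delta\|)$ components, each of length at most $C\eta/(\zeta\|\Delta\|)$.
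\end{proof}

\subsection{The case of a reflector within the equipartition distance}

Let
\[
\Psi=\frac1N\sum_j\phi_j(\xr)\phi_j(\xS)e^{i\beta_j(\zr-\zS)} .
\]

\begin{theorem}
\label{thm:near}
Let $|\hat f(\omega)|^2=B^{-1}F((\omega-\omega_0)/B)$ be supported in $\Omega$, where $F\ge0$ is a nonzero $C^1$ function with compact support, $B=\eps^\alpha$ and $0\le\alpha<2$. Assume that $L\to\infty$, $B\zr\to\infty$ and $\eps^2\zr\to0$. Then
\begin{equation}
\IM(\xS,\zS)-\frac{\sr}{4N}\int_\Omega\omega^2|\hat f|^2|\gs|^2\Re(\Psi^2)\,d\omega\longrightarrow0
\label{eq:near}
\end{equation}
in probability, uniformly for $\xS\in(0,a)$ and $|\zS-\zr|\le c\zr$.

If $\alpha=0$, the convergence is uniform for $z_{\min}\le\zS\le\eps^{-3}$, for any $z_{\min}\le\zr$ that tends to infinity. On this domain, the distance from the reflector to any maximizer of $\IM/\sum_j\phi_j(\xS)^2$ tends to zero in probability.
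\end{theorem}

The second term in \eqref{eq:near} is the leading term of the mean full aperture image \cite[Eq.~(6.1)]{AGJ}, integrated against $|\hat f|^2$. Thus the condition $B\zr\gg1$ takes the place of the condition on the aperture.

\begin{proof}
Apply Proposition~\ref{prop:exp} with $m=1$, $h=0$, $9\delta<1-\alpha/2$, and with $S$ replaced by $1$. The true $S$ is put in the test function. By \eqref{eq:unif}, the remainder contributes $O(\eps^{1-9\delta}B^{-1/2})=o(1)$ to each integral in \eqref{eq:IM}.

We have $Z\to0$, $\E|W|^2\le CZ$ and $\bar L\to\infty$. So, up to an error that tends to zero in probability uniformly in $\omega$, the sum in \eqref{eq:exp} equals
\[
\frac{|\gs|^2}{N}\Big(|g_0|^2+2\Re(i\tau\mathcal G^2)+\tau^2|\gr|^2|\mathcal G|^2\Big),\qquad \mathcal G=\gr^Te^{iK\zr}g_0 .
\]
This is a combination, with smooth coefficients, of the functions $e^{i\zr\mu\cdot\beta}$ with $\mu=\pm(e_k+e_n)$ or $\mu=e_k-e_n$. In the $(j,l)$ integral of \eqref{eq:IM}, keep the term $\mu=e_j+e_l$. These terms add up to the second term of \eqref{eq:near}.

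Every other term has phase $\zr\mu\cdot\beta-\zS(\beta_j+\beta_l)$. If $|\zS-\zr|\le c\zr$ with $c$ small, (A3) shows that its derivative has modulus at least $c\zr$. An integration by parts then bounds the term by $C/(B\zr)$. For arbitrary $\zS$, the norm of this phase in $\cV$ is at least $c\zS$, because $\mu$ is not a positive multiple of $e_j+e_l$. When $\alpha=0$ we conclude by \eqref{eq:vdc}.

Finally let $\alpha=0$. The errors remain $o(1)$ after division by $\sum_j\phi_j(\xS)^2$. The normalized limit is a fixed continuous function of $(\xS,\zS-\zr)\in[0,a]\times\R$, which tends to zero at infinity. By the Cauchy--Schwarz inequality it is maximal at the reflector. Equality requires $(\phi_j(\xr)e^{i\beta_j(\zr-\zS)})_j$ to be a real multiple of $(\phi_j(\xS)/\phi_1(\xS))_j$ for all $\omega$ in an interval. The first component gives $\zS=\zr$. The identity $\phi_2/\phi_1=2\cos(\pi x/a)$ then gives $\xS=\xr$.
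\end{proof}

\subsection{The range of a reflector beyond the equipartition distance}

\begin{theorem}
\label{thm:range}
There is $\kappa>0$, depending only on $N$, with the following property. Assume that $\phi_j(\xr)\ne0$ for all $j\le N$. Then there is $L_0$ such that, if $L\ge L_0$ and $\eps^{-1}\le\zr\le\eps^{-2-\kappa}$, with high probability
\[
|\hat z-\zr|+|\hat w-W|\le C\big(\eps^{1/(25N)}+e^{-cL}\big).
\]
This remains true if an arbitrary error bounded by $\eps^{1/10}$ is added to $I$.
\end{theorem}

No relation between $L$ and $Z$ is required. In the regime $L\gg1$ of \cite{AGJ}, the error is much smaller than the wavelength. Theorems~\ref{thm:near} and~\ref{thm:range} together cover all ranges $1\ll\zr\le\eps^{-2-\kappa}$.

The main point is a lower bound on the coefficient
\[
c_h(\omega):=i^{-N}c_{2\one,0}(\omega,h)\qquad(m=N).
\]
At $h=0$ it decays exponentially in $Z$, because the determinant of $N$ equal vectors is zero. The frequency offsets break this symmetry, at the price of a small damping. The following statement is deterministic.

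\begin{proposition}
\label{prop:lower}
We have $\overline{c_{-h}}=c_h$. Assume that $\phi_j(\xr)\ne0$ for all $j\le N$. Then there are $k_0\ge6$ depending only on $N$, a frequency $\omega_*\in\Omega$, and constants $L_0,c>0$ such that, for all $Z\ge0$ and $\bar L\ge L_0$,
\[
|c_h(\omega_*)|\ge c(2+Z)^{-k_0}\qquad\text{for some }h\in[c(2+Z)^{-6},1].
\]
\end{proposition}

\begin{proof}
In this proof we write $L$ for $\bar L$.

\emph{Step 1: a formula for $c_h$.} The weight $2\one$ occurs in only one term of \eqref{eq:c}. It is the one in which every factor of $J_h$ contributes $i\tau S\,\overline{g_0^Tb}\,(\gr^TPg_0)(\gr^TPb)$. Its tensor space has $N$ pairs with signs $(+,+)$, and $\cT=(i\tau S)^N\cT_0$, where
\[
\cT_0\bigotimes_k(b_k\otimes b_k')=\bigotimes_k(g_0^Tb_k')\,g_0\otimes b_k .
\]
Let $\cE$ be the space of tensors of weight $2\one$ that are symmetric within each pair. The orthogonal projection $\Pi_\cE$ commutes with $A$ and $V$; from now on $G(h)$ is restricted to $\cE$. Let $v\in\cE$ be the sum of all basis tensors of weight $2\one$. For any vector $g$ we have $\Pi_{2\one}g^{\otimes2N}=(\prod_jg_j^2)\,v$. Hence
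\begin{equation}
c_h=(\tau S)^N\Big(\prod_jg_{{\rm r},j}^2\Big)\,v^Te^{ZG(h)}u(h,L),\qquad
u(h,L)=\Pi_\cE\cT_0\Pi_0e^{L\Gin(h)}\gs^{\otimes2N}.
\label{eq:ch}
\end{equation}
Everything here is real except $ih$, so $\overline{c_{-h}}=c_h$. The prefactor is positive by assumption. Since $\cT_0e_*=g_0^{\otimes2N}$, Lemma~\ref{lem:gap} gives
\begin{equation}
|u(h,L)-\rho v|\le Ce^{-ch^2L},\qquad \rho=(|\gs|^2/N)^N\prod_jg_{0,j}^2>0 .
\label{eq:u}
\end{equation}

\emph{Step 2: the slowest eigenvector.} An $SU(N)$-invariant element of $\cE$ corresponds to a polynomial on $N\times N$ matrices that is quadratic in each column and invariant under left multiplication by $SL_N$. Such a polynomial is a multiple of $\det^2$. So $0$ is a simple eigenvalue of $G(0)$, and the other eigenvalues are negative. Since $G(h)^T=G(h)$, analytic perturbation theory \cite[Chapter~II]{Kato} gives, for complex $|h|\le h_0$,
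\begin{equation}
e^{ZG(h)}=e^{Z\ell(h)}\varphi(h)\varphi(h)^T+O(e^{-cZ}).
\label{eq:slow}
\end{equation}
Here the eigenvalue $\ell(h)=O(h)$ and the eigenvector $\varphi(h)$ are analytic, and $\varphi^T\varphi=1$.

We next bound $\varphi^Tv$ from below by a cyclic vector argument. The space $\cE$ has a basis $(v_{\mathbf n})$ indexed by the nonnegative integer matrices $\mathbf n=(n_{kj})$ whose row and column sums all equal $2$. The vector $v_{\mathbf n}$ is the sum of the basis tensors whose $k$th pair contains the index $j$ exactly $n_{kj}$ times. Then
\[
v=\sum_{\mathbf n}v_{\mathbf n},\qquad Vv_{\mathbf n}=\sum_j\Big(\sum_k3^{-k}n_{kj}\Big)\beta_j'\;v_{\mathbf n}.
\]
The inner sums determine $\mathbf n$, whose entries are their ternary digits. The analytic functions $\beta_j'$ are linearly independent. We can therefore fix $\omega=\omega_*\in\Omega$ at which these eigenvalues of $V$ are distinct.

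Let $n_1=\dim\cE$, and let $\mathcal K(h)$ be the matrix with columns $v,G(h)v,\dots,G(h)^{n_1-1}v$. Its determinant is a polynomial in $h$ of degree $k_1=n_1(n_1-1)/2$. Indeed, the coefficient of $h^{k_1}$ is a nonzero multiple of the Vandermonde determinant of the eigenvalues of $V$. Hence $|\det\mathcal K(h)|\ge c|h|^{k_1}$ for small $h$, and the smallest singular value of $\mathcal K(h)$ obeys a bound of the same form. As $\varphi^T\mathcal K=(\varphi^Tv)(1,\ell,\dots,\ell^{n_1-1})$, we obtain
\begin{equation}
|\varphi(h)^Tv|\ge c|h|^{k_1}\qquad\text{for small }h .
\label{eq:overlap}
\end{equation}

\emph{Step 3: the source side.} Put $f(h,L)=\varphi(h)^Tu(h,L)=\sum_kf_k(L)h^k$. Let $n_2=\dim e_*^\perp$ and $k_2=k_1+2n_2$. We claim that there are $k\le k_2$ and $L_1\ge1/h_0$ such that
\begin{equation}
|f_k(L)|\ge c\qquad\text{for all }L\ge L_1 .
\label{eq:fk}
\end{equation}
Let $\Pi(h)$ be the spectral projection of $\Gin(h)$ for its eigenvalues near $0$. Define $\tilde f$ as $f$, with $\Pi(h)$ inserted before $\gs^{\otimes2N}$. After decreasing $h_0$, we have $|f-\tilde f|\le Ce^{-cL}$ for complex $|h|\le h_0$. The analytic matrix $\Gin(h)\Pi(h)$ vanishes at $h=0$, so the Taylor coefficients $\tilde f_k(L)$ are polynomials in $L$. By Cauchy's estimate, it suffices to show that one of $\tilde f_0,\dots,\tilde f_{k_2}$ is not the zero polynomial.

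Let $p_h$ be the characteristic polynomial of $\Gin(h)$ on $e_*^\perp$. By the Cayley--Hamilton theorem, $p_h(\Gin(h))$ is $p_h(0)$ times the projection on $e_*$. Thus
\[
p_h(\partial_L)\tilde f(h,L)=p_h(0)\,\rho\,\varphi(h)^Tv .
\]
For real $h$, Lemma~\ref{lem:gap} shows that the roots of $p_h$ have real part at most $-ch^2$. With \eqref{eq:overlap}, the right side has modulus at least $c|h|^{k_2}$ for small $h$. If $\tilde f_0,\dots,\tilde f_{k_2}$ all vanished, the left side at $L=0$ would be $O(h^{k_2+1})$. This proves \eqref{eq:fk}.

\emph{Step 4: the choice of $h$.} Let $Z\ge Z_0$, with $Z_0$ large. If $L\ge Z^3$, take $h=1/Z$. By \eqref{eq:u} and \eqref{eq:overlap}, $|f(h,L)|\ge cZ^{-k_1}$.

If $L_1\le L\le Z^3$, put $r=Z^{-6}$, so that $rL\le\sqrt r$. The function $f(\cdot,L)$ is bounded by $C$ on the complex disc $|h|\le1/L$. For $|h|\le r$ it therefore differs from its Taylor polynomial of degree $2k$ by at most $C(rL)^{2k+1}\le Cr^{k+1/2}$. By \eqref{eq:fk} and the equivalence of norms on polynomials of degree $2k$, the modulus of this polynomial reaches $cr^k$ on $[r/2,r]$. So $|f(h,L)|\ge cZ^{-6k_2}$ for some $h\in[r/2,r]$.

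In both cases $Z^{-6}/2\le h\le1/Z$, so $|e^{Z\ell(h)}|\ge c$. From \eqref{eq:ch}, \eqref{eq:slow} and \eqref{eq:overlap} we get $|c_h|\ge cZ^{-k_0}-Ce^{-cZ}$, with $k_0=6(k_1+k_2)$. This is the desired bound when $Z_0$ is large.

Finally, for $Z\le Z_0$ we have $v^Te^{ZA}v\ge c$, as $e^{ZA}$ is positive definite. Fix a small $h>0$ such that $|v^Te^{ZG(h)}v|\ge c/2$ for all $Z\le Z_0$. By \eqref{eq:u}, $|c_h|$ is then bounded below once $L$ exceeds some $L_0\ge L_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Recall that $\delta=1/(200N^2)$, and put $\kappa=\delta/(2k_0)$. We work on the event on which $|W|+|\tilde W|\le\eps^{-1/4}$ and \eqref{eq:unif} holds for the indicator functions of all the $\Omega_n$ and for all $\pm h$ with $h$ in the search grid. On this event the remainders $X_{\pm h}$ contribute $O(\eps^{1/(5N)})$ to $\ID$. So does an error of size $\eps^{1/10}$ in $I$.

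\emph{Step 1: the other terms of the expansion.} In $\hat J_{\pm h,n}$, the term $(\mu,\mu')$ has amplitude $c_{\mu\mu'}e^{i(Z\mu+\bar L\mu')\cdot d}$, whose $C^1$ norm is $O(\eps^{-3\delta})$. Its remaining phase is in $\cV$, and the coefficients of the $\beta_j$ in this phase form the vector
\[
y=\zr\mu+\eps^{-2}\bar L\mu'-2z\one .
\]
If $|y|\ge c/\eps$, then by \eqref{eq:vdc} this term contributes at most $CM_\eps\eps^{1/(2N)-3\delta}\le C\eps^{1/(5N)}$ to $\ID$.

For $z\ge1.1\zr$, all terms have $\one\cdot y\le-0.2N\zr$. Since $\zr\ge1/\eps$, it follows that
\begin{equation}
\ID(z,w,h)\le C\eps^{1/(5N)}\qquad\text{for }z\ge1.1\zr .
\label{eq:far}
\end{equation}

Now let $0.8\zr\le z\le1.1\zr$. If $\mu\ne2\one$, some component of $\zr\mu-2z\one$ has modulus at least $0.6\zr$. Thus $|y|\ge0.5\zr$ whenever $\mu'=0$ or $\bar L\le Z/(10N)$. If $\mu=2\one$ and $\mu'\ne0$, then $|y|\ge\eps^{-2}$, because $\mu'\perp\one$. Apart from $(2\one,0)$, this leaves only terms with $\mu'\ne0$ in the case $\bar L>Z/(10N)$, and we bound them by \eqref{eq:cbounds}. Using $\overline{c_{-h}}=c_h$, we arrive at
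\begin{equation}
\ID(z,w,h)=\sum_n\Big|\int_{\Omega_n}c_h\cos\Delta\,d\omega\Big|+O(\err),\qquad \Delta=\Phi(\cdot\,;\zr-z,W-w).
\label{eq:main}
\end{equation}
Here $\err=\eps^{1/(5N)}$ if $\bar L\le Z/(10N)$, and $\err=\eps^{1/(5N)}+e^{-\gamma\bar L}$ otherwise.

\emph{Step 2: the height of the peak.} Let $s$ be the maximum of $\int_\Omega|c_h|$ over the search grid. The value of $h$ given by Proposition~\ref{prop:lower} is at least $c\eps^{\delta/2}$. Moving it to the nearest grid point changes $c_h$ by $O(\eps^{1-3\delta})$. The bound on $\partial_\omega c_h$ in \eqref{eq:cbounds} then gives
\[
s\ge c\,(2+Z)^{-2k_0}(1+Z+\bar L)^{-1}.
\]
Thus $s\ge c\eps^{4\delta}$ in all cases, and $s\ge c\bar L^{-2k_0-1}$ if $\bar L>Z/(10N)$. Since $\frac1{5N}-4\delta(4N+3)\ge\frac2{25N}$, we obtain
\begin{equation}
\err\cdot s^{-4N-3}\le C\big(\eps^{2/(25N)}+e^{-\gamma L/2}\big).
\label{eq:snr}
\end{equation}
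The right side is as small as we wish for $L_0$ large and $\eps$ small, and so is $\err/s$.

The oscillation of $c_h$ on each $\Omega_n$ is at most $C\eps^{-3\delta}/M_\eps\le C\,\err$. So \eqref{eq:main} gives
\[
\max_h\ID(\zr,W,h)\ge s-C\,\err\ge s/2>\eps^{1/(6N)} .
\]
With \eqref{eq:far}, this shows that $\zr\le z_1\le1.1\zr$. The window $[0.8z_1,z_1]$ therefore contains $\zr$ and lies in the region where \eqref{eq:main} holds.

\emph{Step 3: the position of the peak.} Let $\Delta$ now correspond to $(\hat z,\hat w)$. By maximality and \eqref{eq:main}, $\int|c_{\hat h}||\cos\Delta|\ge s-C\,\err$. Since $\int|c_{\hat h}|\le s$, we get
\[
\int_\Omega|c_{\hat h}|\ge s/2,\qquad \int_\Omega|c_{\hat h}|\sin^2\Delta\le C\,\err .
\]
We may assume $\Delta\ne0$. Apply \eqref{eq:sub} with $\zeta=c's^{2N}$ and $\eta=c's\zeta\min(1,\|\Delta\|)$. As $c_{\hat h}$ is bounded, for a small constant $c'$ the set $\{|\sin\Delta|\le\eta\}$ carries at most $s/4$ of $\int|c_{\hat h}|$. Hence $s\eta^2\le C\,\err$, that is,
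\[
\min(1,\|\Delta\|)^2\le C\,\err\cdot s^{-4N-3}.
\]
The norm $\|\Delta\|$ is equivalent to $|\hat z-\zr|+|\hat w-W|$, so \eqref{eq:snr} completes the proof.
\end{proof}

\subsection{The cross range}

\begin{theorem}
\label{thm:cross}
In the setting of Theorem~\ref{thm:range}, assume that $L\to\infty$ and that $\tau|\gr|^2\le1$ on $\Omega$. Then $\hat x\to\min(\xr,a-\xr)$ in probability.
\end{theorem}

The condition on $\tau$ holds in the Born regime, where $\tau|\gr|^2\ll1$.

\begin{proof}
It suffices to prove that $r_2/r_1\to\phi_2(\xr)^2/\phi_1(\xr)^2=4\cos^2(\pi\xr/a)$. By Theorem~\ref{thm:range} we may assume $|\hat z-\zr|\le1$. We use Proposition~\ref{prop:exp} with $h=0$. By \eqref{eq:unif}, its remainder contributes $O(\eps^{3/4-9\delta})$ to each average $\Av_k$.

\emph{The case $\eps^2\hat z\le Z_*$.} On the space with signs $(+,+)$, a direct computation from \eqref{eq:G} gives
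\[
A(e_j\otimes e_l+e_l\otimes e_j)=-(\Gamma_j+\Gamma_l+\Gamma_{jl})(e_j\otimes e_l+e_l\otimes e_j),\qquad \Gamma_j:=\frac12\sum_n\Gamma_{jn}.
\]
Take $m=1$. Up to $O(e^{-\gamma\bar L})$, only $\mu'=0$ occurs, and the coefficient of $e^{i(\theta_j+\theta_l)}$ in \eqref{eq:exp} is
\[
i\tau S\frac{|\gs|^2}{N}(2-\delta_{jl})\,g_{{\rm r},j}\,g_{{\rm r},l}\,g_{0,j}\,g_{0,l}\,e^{-(\Gamma_j+\Gamma_l+\Gamma_{jl})Z}.
\]
On an interval of length $\sqrt\eps$, the coefficients and the phases $\theta_j-\beta_j\hat z$ have variation $O(\eps^{1/4})$. By (A3) and an integration by parts, the other weights contribute $O(\eps^{-1/2}/\zr)=O(\sqrt\eps)$ to $\cA_{jl}$. With $\cA_0=\tau S|\gs|^2/N$, and all functions evaluated at $\omega_1$, we find
\[
\cA_{jl}=\cA_0|\phi_j(\xr)\phi_l(\xr)|\,e^{-(\Gamma_j+\Gamma_l+\Gamma_{jl})Z}+O(\eps^{1/10}+e^{-\gamma L}).
\]
As $Z\le Z_*+1$, the relative error tends to zero. Hence $\sqrt{\cA_{jj}\cA_{ll}}/\cA_{jl}=e^{\Gamma_{jl}Z}(1+o(1))$. The unknown damping cancels in \eqref{eq:r1}, and $r_j\to\cA_0\phi_j(\xr)^2$.

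\emph{The case $\eps^2\hat z>Z_*$.} Now $Z\ge Z_*-1\to\infty$. Both $e^{ZA}$ and $e^{\bar LA}$ tend to the projection on invariant tensors, which is the Haar average over $SU(N)$. So the sum in \eqref{eq:exp} converges uniformly to the mean of
\[
S^m\big|b^T\big(g_0+i\tau(u^Tg_0)u\big)\big|^{2m},
\]
where $b$ and $u$ (which stands for $P^T\gr$) are independent and uniform on the spheres of $\C^N$ of radii $|\gs|$ and $|\gr|$. Put $\varrho=\tau|\gr|^2$ and $\xi=u^Tg_0/(|\gr||g_0|)$. Then
\[
|g_0+i\tau(u^Tg_0)u|^2=|g_0|^2\big(1-2\varrho\Im(\xi^2)+\varrho^2|\xi|^2\big).
\]
The phase of $\xi$ is uniform and independent of its modulus, with $\E|\xi|^2=1/N$ and $\E|\xi|^4=2/(N(N+1))$. With $y=\varrho^2/N$, the last bracket therefore has mean $1+y$ and variance $(4y+(N-1)y^2)/(N+1)$. The same moments apply to the average over $b$, and we get $\Av_k[I^2]/\Av_k[I]^2\to\Xi(y(\omega_k))$. Since $2\varrho/\omega^2=\sum_j\sr\phi_j(\xr)^2/\beta_j$, the system \eqref{eq:r2} gives $r_j\to\sr\phi_j(\xr)^2$.
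\end{proof}

\begin{remark}
\label{rem:limits}
The two restrictions on $\xr$ reflect the structure of \eqref{eq:exp} for every $m$. If $\phi_j(\xr)=0$, then $c_{\mu\mu'}=0$ whenever $\mu_j\ne0$, so all terms that carry the phase $\theta$ decay exponentially in $Z$. Replacing $\xr$ by $a-\xr$ multiplies $c_{\mu\mu'}$ by $(-1)^{\mu_2+\mu_4+\cdots}$. Unless $N\equiv2\pmod4$, this sign is $+1$ for all the surviving weights $\mu\in\Z\one$, because $\one\cdot\mu$ is even.
\end{remark}

\section{Stability Analysis}
\label{sec:stab}

It remains to prove Proposition~\ref{prop:exp}. For a random function $X$ on $\Omega$ let
\[
[X]_p=\sup\Big\{\Big\|\int_\Omega\psi X\,d\omega\Big\|_p:\ \psi\text{ deterministic},\ \|\psi\|_{L^2(\Omega)}\le1\Big\}.
\]
This quantity is at most $C\sup_\omega\|X(\omega)\|_p$, and it is unchanged by a deterministic factor of modulus one. Let $\varpi$ be Lebesgue measure on $\Omega$ plus a unit mass at $\omega_+$. Integration by parts gives
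\begin{equation}
\Big|\int_\Omega uX\,d\omega\Big|\le\|u\|_{C^1}\int\Big|\int_{\omega_-}^{\omega'}X\,d\omega\Big|\,\varpi(d\omega').
\label{eq:ibp}
\end{equation}
Consequently, for any random $u$, independent of $X$ or not,
\begin{equation}
[uX]_p\le C\,\big\|\|u\|_{C^1}\big\|_{2p}\,[X]_{2p}.
\label{eq:mult}
\end{equation}

\subsection{Self-averaging of the propagator}

\begin{proposition}
\label{prop:avg}
Fix a tensor space as in Section~\ref{sec:func}. Let $|h|\le1$ and $\zr=Z/\eps^2\le\eps^{-3}$. Let $Y_0(\omega)$ be continuous in $\omega$ and $\mathcal F_0$-measurable, with $|Y_0|\le1$. For every $p\ge2$ we have $\|W\|_p\le C_p(1+\sqrt Z)$ and
\[
\big[\bP(\zr,0)Y_0-e^{i\Lambda(\theta)}e^{ZG(h)}Y_0\big]_p\le C_p\,\eps\log(1/\eps)\,(1+Z)^2 .
\]
\end{proposition}

For one factor, fixed $Z$ and a smooth test function, the limit is the coherent transmitted pulse of \cite{GP07} and \cite[Chapter~20]{FGPS}. We need a bound that is polynomial in $Z$ and holds for all $L^2$ test functions. The proof combines the perturbed test function method \cite[Chapter~6]{FGPS} with the dyadic argument of Rademacher and Menshov.

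\begin{proof}
By unitarity, at a cost $O(\eps(1+Z))$ we may assume that $\zr$ is an integer and replace the generator of $\bP$ by $i\Lambda(K+\eps H)+i\eps^2hV$.

\emph{Step 1: removal of the phases.} Let $H^d$ be the diagonal part of $H$, and put
\[
\mathsf H=\Lambda(H-H^d),\qquad \Theta(z)=\Lambda\Big(Kz+\eps\int_0^zH^d\Big),\qquad Y_z=e^{-i\Theta(z)}\bP(z,0)Y_0 .
\]
For a matrix $M$ on the tensor space, write
\[
\langle M\rangle_z=e^{-i\Theta(z)}Me^{i\Theta(z)},\qquad R^sM=e^{-is\Lambda(K)}Me^{is\Lambda(K)},\qquad R=R^1 .
\]
Then $\partial_zY=(i\eps\langle\mathsf H(z)\rangle_z+i\eps^2hV)Y$. Let $D_n(s)=\int_n^{n+s}\Lambda(H^d)$. For $0\le s\le1$ and bounded $M$,
\[
\langle M\rangle_{n+s}=\big\langle R^sM+i\eps[R^sM,D_n(s)]\big\rangle_n+O(\eps^2).
\]
It follows that $Y_{n+1}=\langle\mathrm{Id}+\eps U_n+\eps^2U_n'\rangle_nY_n+O(\eps^3)$, where, with $\mathsf H_n(s)=R^s\mathsf H(n+s)$,
\begin{align*}
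U_n&=i\int_0^1\mathsf H_n(s)\,ds,\\
U_n'&=ihV-\int_0^1[\mathsf H_n(s),D_n(s)]\,ds-\int_0^1\!\!\int_0^s\mathsf H_n(s)\mathsf H_n(s')\,ds'\,ds .
\end{align*}

\emph{Step 2: correctors.} Write $\E_n=\E[\,\cdot\,|\mathcal F_n]$, and set
\[
Q_n=\sum_{k\ge0}R^k\E_nU_{n+k},\qquad \xi_n=U_n+RQ_{n+1}-Q_n .
\]
The $\xi_n$ are martingale differences. They have the form $\sum_{j\ne l}\xi_{n,jl}(\omega)\Lambda(E_{jl})$, and (A1) gives $\|\xi_{n,jl}\|_{C^1}\le C$. Next let
\[
\chi_n=U_n'+(RQ_{n+1})U_n+i[RQ_{n+1},D_n(1)],\qquad \bar\chi=\E\chi_n .
\]
Expanding $Q_{n+k+1}$ and using (A1) on either of the two gaps, we get
\[
|\E_n\chi_{n+k}-\bar\chi|\le C\sum_{k'\ge0}(1+\max(k,k'))^{-3},
\]
which is summable in $k$.

Let $\cL=\sum_\mu\Pi_\mu\bar\chi\Pi_\mu$. The commutators with $D_n$ change the weight and do not contribute to $\cL$. The terms quadratic in $\mathsf H$ add up to $-\int_0^1\int_{s'}^\infty\E[\mathsf H_0(s)\mathsf H_0(s')]\,ds\,ds'$. Since $R^s\Lambda(E_{jl})=e^{is(\beta_l-\beta_j)}\Lambda(E_{jl})$, we obtain
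\begin{equation}
\cL=ihV-\frac12\sum_{j\ne l}(\Gamma_{jl}+i\Gamma^s_{jl})\Lambda(E_{jl})\Lambda(E_{lj})=G(h)+i\Lambda(d).
\label{eq:L}
\end{equation}
The last equality uses $[E_{jl},E_{lj}]=E_{jj}-E_{ll}$.

On each nonzero block of $\bar\chi-\cL$, the map $R$ is multiplication by $e^{-i\mu\cdot\beta}$ with $0<\sum|\mu_j|\le4$. This factor stays away from $1$, by (A3) and $\omega_+<1$. Hence
\[
Q_n'=\sum_{k\ge0}R^k(\E_n\chi_{n+k}-\bar\chi)+(1-R)^{-1}(\bar\chi-\cL)
\]
is bounded, and $\xi_n'=\chi_n+RQ_{n+1}'-Q_n'-\cL$ is a bounded martingale difference. By Step~1, the vector $\tilde Y_n=\langle\mathrm{Id}+\eps Q_n+\eps^2Q_n'\rangle_nY_n$ satisfies
\[
\tilde Y_{n+1}=e^{\eps^2\cL}\tilde Y_n+\langle\eps\xi_n+\eps^2\xi_n'\rangle_nY_n+O(\eps^3).
\]
As $e^{s\cL}$ is a contraction for $s\ge0$, we conclude that for $n'<n$
\begin{equation}
Y_n=e^{\eps^2(n-n')\cL}Y_{n'}+\sum_{k=n'}^{n-1}e^{\eps^2(n-1-k)\cL}\langle\eps\xi_k+\eps^2\xi_k'\rangle_kY_k+O\big(\eps+\eps^3(n-n')\big).
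\label{eq:duh}
\end{equation}

We use Burkholder's inequality, $\|\sum m_k\|_p\le C_p\|(\sum|m_k|^2)^{1/2}\|_p$ for martingale differences $m_k$. Applied to \eqref{eq:duh} when $n-n'\le\eps^{-2}$, and combined with $|Y|\le1$ otherwise, it gives
\begin{equation}
\|Y_n(\omega)-Y_{n'}(\omega)\|_p\le C_p\,\eps\sqrt{n-n'} .
\label{eq:incr}
\end{equation}
The construction of $Q_n$, with $R$ replaced by $1$, also writes $\int_0^kC_{jj}$ as a martingale with bounded increments plus a bounded term. By Doob's inequality, $W^*=\max_j\max_{k\le\zr}|\eps\int_0^kC_{jj}|$ satisfies $\|W^*\|_p\le C_p(1+\sqrt Z)$.

\emph{Step 3: the martingale term is small after integration in $\omega$.} Take $n'=0$ and $n=\zr$ in \eqref{eq:duh}. For each $\omega$, the sum containing $\xi_k'$ has $L^p$ norm $O(\eps\sqrt Z)$. Integrate a component of the sum containing $\xi_k$ against $\psi$, with $\|\psi\|_{L^2}\le1$. The result is a finite sum of martingales with increments
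\[
m_k=\eps\int_\Omega\psi\,u_k\,e^{ik(\beta_l-\beta_j)}\,y_k\,d\omega,\qquad j\ne l .
\]
Here $y_k$ is a fixed component of $Y_k$. The function $u_k$ collects $\xi_{k,jl}$, an entry of $e^{\eps^2(n-1-k)\cL}\Lambda(E_{jl})$, and the random part of the phase, so that $\|u_k\|_{C^1}\le C(1+Z+W^*)$. By \eqref{eq:ibp} and Minkowski's inequality,
\begin{equation}
\Big(\sum_k|m_k|^2\Big)^{1/2}\le C\eps(1+Z+W^*)\int\Sigma\big(\psi1_{[\omega_-,\omega']}\big)\,\varpi(d\omega'),
\label{eq:square}
\end{equation}
where
\[
\Sigma(\psi)^2=\sum_{k<n}\Big|\int_\Omega\psi\,e^{ik(\beta_l-\beta_j)}y_k\,d\omega\Big|^2 .
\]

The function $\beta_l-\beta_j$ has nonvanishing derivative and takes values in $(-1,1)$. Bessel's inequality therefore gives, for every $F\in L^2(\Omega)$,
\begin{equation}
\sum_{k\in\Z}\Big|\int_\Omega Fe^{ik(\beta_l-\beta_j)}d\omega\Big|^2\le C\|F\|_{L^2(\Omega)}^2 .
\label{eq:bessel}
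\end{equation}
To handle the dependence of $y_k$ on $k$, put $k_r=2^r\lfloor k/2^r\rfloor$ and write
\[
y_k=y_0+\sum_{r\ge0:\ 2^r\le n}(y_{k_r}-y_{k_{r+1}}).
\]
For fixed $r$, the $r$th difference is constant as $k$ runs through a dyadic interval $D$ of length $2^r$. Call it $y_D$. There are at most $2n2^{-r}$ such intervals, and $\|y_D(\omega)\|_p\le C_p\eps2^{r/2}$ by \eqref{eq:incr}. Applying \eqref{eq:bessel} on each of them, for each realization, we get
\[
\Sigma(\psi)\le C+C\sum_r\Big(\int_\Omega|\psi|^2\sum_{|D|=2^r}|y_D|^2\,d\omega\Big)^{1/2}.
\]
By Minkowski's inequality, each term of the sum over $r$ has $L^p$ norm at most $C_p\eps\sqrt n=C_p\sqrt Z$. Thus $\|\Sigma(\psi)\|_p\le C_p(1+\sqrt Z\log(1/\eps))$ for all $p\ge2$. Inserting this in \eqref{eq:square}, and using the inequalities of H\"older and Burkholder, we obtain
\[
[Y_n-e^{Z\cL}Y_0]_p\le C_p\,\eps\log(1/\eps)(1+Z)^{3/2}.
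\]

Finally we multiply by the diagonal matrix $e^{i\Theta(n)}$. Its deterministic oscillation costs nothing. By \eqref{eq:mult}, its random part costs a factor $C_p(1+\sqrt Z)$. By \eqref{eq:L}, $e^{i\Theta(n)}e^{Z\cL}=e^{i\Lambda(\theta)}e^{ZG(h)}$, which completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}

Consider one term \eqref{eq:term}, and let $\mathbf b=\bP_{\rm in}(0,-L/\eps^2)\gs^{\otimes2m}$. The vector $\cT\mathbf b$ is bounded and $\mathcal F_0$-measurable. By Proposition~\ref{prop:avg}, we may replace $\bP(\zr,0)$ by $e^{i\Lambda(\theta)}e^{ZG(h)}$, with an error $O(\eps^{1-3\delta})$ in $[\,\cdot\,]_p$. The term becomes a sum of components of $\mathbf b$, each multiplied by some $e^{i\zr\mu\cdot\beta}$ and by a random function of $C^1$ norm at most $C(1+Z+|W|)$.

Next apply Proposition~\ref{prop:avg} to the section $[-\bar L/\eps^2,0]$, with initial value
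\[
\mathbf b_0=\bP_{\rm in}(-\bar L/\eps^2,-L/\eps^2)\gs^{\otimes2m}.
\]
By \eqref{eq:mult}, we may replace $\mathbf b$ by $e^{i\Lambda(\tilde\theta)}e^{\bar L\Gin(h)}\mathbf b_0$, with an error at most
\[
C_p\,\eps\log(1/\eps)(1+\bar L)^2(1+Z)\le C_p\,\eps^{1-8\delta}.
\]

If $L=\bar L$, then $\mathbf b_0=\gs^{\otimes2m}$ and we have \eqref{eq:exp}. Otherwise $\bar L=\eps^{-3\delta}$, and $\mathbf b_0=\bigotimes_k(b_k\otimes\bar b_k)$ with $|b_k|=|\gs|$. Hence $\mathbf b_0-\gs^{\otimes2m}$ is orthogonal to $e_*$. For $|h|\ge\eps^\delta$, Lemma~\ref{lem:gap} shows that its image under $e^{\bar L\Gin(h)}$ is $O(\exp(-c\eps^{-\delta}))$. For $h=0$, all the $b_k$ equal $U\gs$ for a single $U\in SU(N)$. The difference is then orthogonal to $\ker A$, and the same bound holds. In both cases we may replace $\mathbf b_0$ by $\gs^{\otimes2m}$.

The remainder $X_h$ is bounded because the other terms of \eqref{eq:exp} are. The bound on $W$ and $\tilde W$ follows from their moment bounds and Markov's inequality. \qed

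\section{Conclusions}
\label{sec:concl}

In the coupled mode model, a broadband pulse makes it possible to locate a reflector without an aperture and without placing the receiver near it. The equipartition distance limits the migration of correlations. It does not limit the information they contain, since products of the power spectrum retain the phase of the determinant of the propagator with only a polynomial loss.

We have not found the largest range at which stable localization is possible. Our exponent $\kappa$ decreases very quickly with $N$, and we prove no matching upper bound. The long range theorems also need a band of fixed width, exclude the nodes of the modes, and leave a mirror ambiguity. Remark~\ref{rem:limits} explains the last two restrictions for the statistics used here, but is not an impossibility result for all estimators.

The extension to the full wave equation is open. Backscattering would have to be controlled over distances $\eps^{-2-\kappa}$. Coupling to evanescent modes adds to $\theta_j$ a deterministic phase that depends on the covariance of the medium \cite{FGPS,BGT}, and this phase would have to be included in $\Phi$.

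\end{document}
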